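\documentclass[10pt, conference]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title{Channel Simulation by Rejection Sampling and Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuff determined the optimal tradeoff between communication and common randomness for simulating a discrete memoryless channel. This work gives a short and complete proof of his theorem. The encoder sends the first accepted entry of a list selected by the common randomness. The simulated channel is then exactly an average of independent terms, and achievability follows from a geometric series and one variance bound. The converse takes two entropy inequalities, a linear dependence, and a limit.
\end{abstract}

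\section{Introduction}
\label{section introduction}

Why can shared random bits replace communication when a noisy channel is simulated? How little is needed to prove the exact tradeoff?

In channel simulation, an encoder sees an i.i.d.\ sequence $X^n$ and sends a message to a decoder, whose output $Y^n$ must look as if it came from a given memoryless channel. Cuff \cite{Cuff08} found all pairs of communication and common randomness rates for which this is possible. His region joins Wyner's common information \cite{Wyner} to the mutual information of the reverse Shannon theorem \cite{BSST}.

Several achievability proofs are known. Cuff \cite{Cuff08,Cuff13} applies the soft covering lemma \cite{Wyner,Han} twice to build an idealized joint distribution, extracts an encoder by Bayes' rule, and compares the real system with the ideal one. A recent survey \cite{Hamdi} still describes this route. Winter \cite{Winter} reached one corner of the region with types and Chernoff bounds, and Bennett et al.\ \cite{BDHSW} obtained the whole region by related methods, independently of Cuff. Yassaee, Aref, and Gohari \cite{OSRB} use random binning and a Slepian--Wolf decoder. The most compact argument we know is Yassaee's \cite{Yassaee}, which replaces total variation by fidelity and bounds it with the Cauchy--Schwarz and Jensen inequalities.

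In all of these proofs the encoder draws a codeword from a posterior distribution, whose normalizing constant depends on the random codebook. Two random quantities must therefore be controlled: that constant and the output distribution.

The proof given here removes the first of them. We attach an independent rejection sampler to each value of the common randomness. Only the mean behavior of a sampler matters, and the channel that the code actually produces is a sample average. There is no idealized system, no Bayes inversion, no random denominator, and no change of metric. On the converse side, one use of Fano's inequality replaces the two estimates for nearly i.i.d.\ sequences in \cite{Cuff08,Cuff13}, and no relaxed rate regions are introduced.

The ingredients are old; the contribution is their arrangement into a proof of the full tradeoff. Rejection sampling was used for simulation with unlimited common randomness by Steiner \cite{Steiner} and Harsha et al.\ \cite{Harsha}, and with a fixed number of trials by Cao et al.\ \cite{Cao}. Replacing unlimited shared randomness by a sample of its values is due to Ahlswede \cite{Ahlswede} and Newman \cite{Newman}. Our truncated variance bound is a conditional form of the calculation behind soft covering \cite{Hayashi,Cuff13}; it is needed once and is carried out in full. Spending communication in place of common randomness is standard \cite{Winter,BDHSW}. The converse keeps Cuff's auxiliary variable, compares entropies by coupling as in \cite{Zhang}, and bounds the alphabet by Carath\'{e}odory's argument.

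\section{Preliminaries and Problem Definition}
\label{section preliminaries}

\subsection{Notation}

Alphabets are finite, rates are nonnegative, and logarithms have base two. We write $[a]=\{1,\dots,\lfloor a\rfloor\}$ and $a^+=\max\{a,0\}$. The notation $X-U-Y$ means that $X$ and $Y$ are independent given $U$. Total variation is
$$\|p-q\| \triangleq \frac12\sum_a|p(a)-q(a)| = \sum_a \big(p(a)-q(a)\big)^+.$$

Besides the basic rules for entropy and the weak law of large numbers, we use two textbook facts. First, $\|p-q\|$ is the minimum of $\Pr(A\neq B)$ over all couplings of $A\sim p$ and $B\sim q$. Second, if $A$ and $B$ take values in a set of size $s$, Fano's inequality gives $H(A|B)\leq 1+\Pr(A\neq B)\log s$.

\subsection{Problem Specific Definitions}

Fix a source distribution $\check p(x)$ and a channel $q(y|x)$, and put $q(x,y)=\check p(x)q(y|x)$. The source $X^n$ is i.i.d.\ with distribution $\check p$. The common randomness $J$ is uniform on $[2^{nR_2}]$ and independent of $X^n$.

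\begin{definition}
A $(2^{nR_1},2^{nR_2},n)$ {\em code} is an encoder $p(i|x^n,j)$, which produces a message $I\in[2^{nR_1}]$, and a decoder $p(y^n|i,j)$, which produces $Y^n$ from $(I,J)$ alone. Its {\em error} is the total variation between the distribution of $(X^n,Y^n)$ and $\prod_{k=1}^n q(x_k,y_k)$.
\end{definition}

\begin{definition}
The pair $(R_1,R_2)$ is {\em achievable} if there are such codes with error tending to zero as $n\to\infty$. The closure of the set of these pairs is the {\em simulation rate region}.
\end{definition}

\section{Main Result}
\label{section main result}

\begin{theorem}[Cuff \cite{Cuff08}]
\label{theorem main}
Let $D$ be the set of distributions $p(x,y,u)$ with
$$p(x,y)=q(x,y),\quad X-U-Y,\quad |{\cal U}|\leq|{\cal X}||{\cal Y}|+1.$$
The simulation rate region equals the set $S$ of pairs $(R_1,R_2)$ that satisfy, for some $p\in D$,
\begin{align*}
R_1 &\geq I(X;U),\\
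R_1+R_2 &\geq I(X,Y;U).
\end{align*}
\end{theorem}

\section{Observations and an Example}
\label{section observations}

The achievability proof follows the chain rule
$$I(X,Y;U)=I(X;U)+I(Y;U|X).$$
A list of about $2^{nI(X;U)}$ candidates lets the encoder select one sample from $p(u^n|x^n)$. About $2^{nI(Y;U|X)}$ such samples, each passed through $p(y^n|u^n)$, average out to the desired channel. Thus the first term measures the length of a list and the second measures the number of lists. The position in the list depends on the source and must be communicated. The choice of list does not, so either resource can pay for it.

It is important to average after the decoder's noise. Let $X$ be a fair bit, and let $X\to U\to Y$ be two erasure channels, each erasing with probability $1/2$. A sample that approximates $p(u^n|x^n)$ itself must have rate $H(U|X)=1$. To approximate $p(y^n|x^n)$, any rate above $I(Y;U|X)\approx 0.311$ will do.

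\section{Converse}
\label{section converse}

Let $(R_1,R_2)$ be achieved by codes with errors $\epsilon_n\to0$, and put $d=|{\cal X}||{\cal Y}|$.

\subsection{Entropy Bounds}

Couple $(X^n,Y^n)$ to a sequence $(\tilde X^n,\tilde Y^n)$ that is i.i.d.\ with distribution $q$, so that the two differ with probability $\epsilon_n$. Let $K$ be uniform on $[n]$ and independent of everything else, and put $U=(I,J,K)$. Since the decoder sees only $(I,J)$, we have $X_K-U-Y_K$. By the coupling, the distribution of $(X_K,Y_K)$ is within $\epsilon_n$ of $q$.

The independence of $X^n$ and $J$ gives
\begin{align}
nH_q(X) &= H(X^n|J) \nonumber\\
&\leq H(I)+H(X^n|I,J) \nonumber\\
&\leq nR_1+nH(X_K|U). \label{equation first bound}
\end{align}
Fano's inequality, applied to the coupling, gives
\begin{align}
nH_q(X,Y)&-1-n\epsilon_n\log d \;\leq\; H(X^n,Y^n) \nonumber\\
&\leq H(I,J)+H(X^n,Y^n|I,J) \nonumber\\
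&\leq n(R_1+R_2)+nH(X_K,Y_K|U). \label{equation second bound}
\end{align}
In both chains the last step uses subadditivity of conditional entropy.

\subsection{Cardinality}

\begin{lemma}
\label{lemma cardinality}
A chain $X-U-Y$ can be replaced by one in which $U$ takes at most $d+1$ values, $p(x,y)$ and $H(X|U)$ are unchanged, and $H(X,Y|U)$ is no smaller.
\end{lemma}

\begin{IEEEproof}
Suppose that more than $d+1$ values $u$ have $p(u)>0$. Their vectors
$$\big(\,p(\cdot,\cdot|u),\;H(X|U=u)\,\big)\in{\mathbb R}^{d+1}$$
satisfy a nontrivial linear relation with coefficients $c(u)$. Choose its sign so that $\sum_u c(u)H(X,Y|U=u)\geq0$. Adding the first $d$ coordinates of the relation gives $\sum_u c(u)=0$, so some $c(u)$ is negative. Keep each $p(x,y|u)$, replace $p(u)$ by $p(u)+tc(u)$, and increase $t$ from zero until a weight vanishes. This removes a value of $U$ and respects all the other requirements. Repeat as needed.
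\end{IEEEproof}

\subsection{Passing to the Limit}

Apply Lemma \ref{lemma cardinality} to $X_K-U-Y_K$ for each $n$. The resulting distributions lie on the fixed set ${\cal X}\times{\cal Y}\times[d+1]$ and still satisfy (\ref{equation first bound}) and (\ref{equation second bound}). A subsequence converges to some $p$. Its marginal $p(x,y)$ is $q(x,y)$, and the Markov identity $p(x,y,u)p(u)=p(x,u)p(y,u)$ survives the limit, so $p\in D$. Divide (\ref{equation first bound}) and (\ref{equation second bound}) by $n$. By continuity of entropy, under $p$,
\begin{align*}
H(X)&\leq R_1+H(X|U),\\
H(X,Y)&\leq R_1+R_2+H(X,Y|U).
\end{align*}
Hence $(R_1,R_2)\in S$. Since $D$ is compact and mutual information is continuous, $S$ is closed. It therefore contains the simulation rate region.

\section{Achievability}
\label{section achievability}

\subsection{Rejection Sampling and Averaging}

We first simulate a single use of an arbitrary channel.

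\begin{lemma}
\label{lemma one shot}
Let $p(x,y,u)$ satisfy $X-U-Y$, let $\alpha,\beta\geq1$, and let $M$ and $N$ be positive integers. Call $(x,y,u)$ {\em good} if
$$p(u|x)\leq\alpha\,p(u) \quad\mbox{and}\quad p(y|u)\leq\beta\,p(y|x),$$
and {\em bad} otherwise. There is a code with $M$ messages and common randomness uniform on $[N]$ whose channel $\hat p(y|x)$ satisfies
$$\big\|p(x,y)-p(x)\hat p(y|x)\big\| \leq p(\mathrm{bad})+e^{-M/\alpha}+\sqrt{\beta/N}.$$
\end{lemma}

\begin{IEEEproof}
Discard symbols of probability zero, and put $\eta=e^{-M/\alpha}$.

{\em The code.} For $i\in[M]$ and $j\in[N]$, draw $U_{ij}\sim p(u)$ and a threshold $T_{ij}$ uniform on the interval $(0,\alpha)$, all independently. Given $x$ and $j$, call the index $i$ {\em accepted} if
$$T_{ij}\leq p(U_{ij}|x)/p(U_{ij}).$$
The encoder sends the first accepted $i$, or $i=1$ if there is none. The decoder draws $Y$ from $p(y|U_{ij})$.

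Fix $x$, and let $V_j$ be the codeword selected from list $j$. The variables $V_1,\dots,V_N$ are i.i.d., and
\begin{equation}
\hat p(y|x)=\frac1N\sum_{j=1}^N p(y|V_j). \label{equation average}
\end{equation}

{\em The mean.} A given index is accepted and carries the codeword $u$ with probability $\min\{p(u),\,p(u|x)/\alpha\}$. Summing over $u$, it is accepted with probability at most $1/\alpha$. So whenever $p(u|x)\leq\alpha p(u)$,
\begin{align}
\Pr(V_j=u) &\geq \sum_{i=1}^M\Big(1-\frac1\alpha\Big)^{i-1}\frac{p(u|x)}{\alpha} \nonumber\\
&\geq (1-\eta)\,p(u|x). \label{equation geometric}
\end{align}
Now fix $y$, and clip the terms of (\ref{equation average}) by setting
$$Z_j=\min\{p(y|V_j),\,\beta p(y|x)\},\qquad m(y)=\E Z_j.$$
Clipping has no effect when $(x,y,V_j)$ is good. The Markov chain gives $p(u|x)p(y|u)=p(y,u|x)$, so (\ref{equation geometric}) yields
\begin{align}
m(y) &\geq (1-\eta)\sum_{u:\,(x,y,u)\ \mathrm{good}}p(y,u|x) \nonumber\\
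&\geq p(y|x)-p(y,\mathrm{bad}|x)-\eta\,p(y|x). \label{equation mean}
\end{align}

{\em The variance.} The average $\bar Z$ of $Z_1,\dots,Z_N$ has variance at most $\E Z_1^2/N\leq\beta\,p(y|x)\,m(y)/N$. Using $\sqrt{ab}\leq(a+b)/2$,
\begin{equation}
\E\,|\bar Z-m(y)| \leq \sqrt{\frac\beta N}\;\frac{p(y|x)+m(y)}{2}. \label{equation variance}
\end{equation}
Since $\hat p(y|x)\geq\bar Z$, inequalities (\ref{equation mean}) and (\ref{equation variance}) give
\begin{multline*}
\E\big(p(y|x)-\hat p(y|x)\big)^+ \leq p(y,\mathrm{bad}|x)+\eta\,p(y|x)\\
+\sqrt{\frac\beta N}\;\frac{p(y|x)+m(y)}{2}.
\end{multline*}
Sum over $y$, noting that $\sum_y m(y)\leq\E\sum_y p(y|V_1)=1$, and average over $x\sim p(x)$. The expected total variation is at most $p(\mathrm{bad})+\eta+\sqrt{\beta/N}$. Some fixed choice of the $U_{ij}$ and $T_{ij}$ does at least as well.
\end{IEEEproof}

\subsection{Existence of Achievable Codes}

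Take $(R_1,R_2)\in S$, a distribution $p\in D$ that witnesses this, and $\delta>0$. We show that $(R_1+3\delta,R_2)$ is achievable. Apply Lemma \ref{lemma one shot} to $n$ independent copies of $p$, with
\begin{align*}
\alpha&=2^{n(I(X;U)+\delta)}, & M&=\lceil n\alpha\rceil,\\
\beta&=2^{n(I(Y;U|X)+\delta)}, & N&=L\,\lfloor2^{nR_2}\rfloor,
\end{align*}
where $L=\lfloor2^{n(R_1+3\delta)}/M\rfloor$. Because $R_1\geq I(X;U)$, we have $L\geq1$ for large $n$.

Index the $N$ lists by pairs $(\ell,j)\in[L]\times[2^{nR_2}]$. The common randomness supplies $j$. The encoder picks $\ell$ uniformly, independently of $(X^n,J)$, and sends it along with the position $i$. This takes $LM\leq2^{n(R_1+3\delta)}$ messages.

All three terms in the lemma vanish. The i.i.d.\ averages
$$\frac1n\sum_{k=1}^n\log\frac{p(U_k|X_k)}{p(U_k)}, \qquad \frac1n\sum_{k=1}^n\log\frac{p(Y_k|U_k)}{p(Y_k|X_k)}$$
have means $I(X;U)$ and $H(Y|X)-H(Y|U)=I(Y;U|X)$, so $p(\mathrm{bad})\to0$ by the law of large numbers. Next, $e^{-M/\alpha}\leq e^{-n}$. Finally, $\beta/N\to0$ because
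\begin{align*}
\lim_{n\to\infty}\frac1n\log N &= R_1+R_2-I(X;U)+2\delta\\
&\geq I(Y;U|X)+2\delta.
\end{align*}
Letting $\delta\downarrow0$ places $(R_1,R_2)$ in the simulation rate region. This completes the proof of Theorem \ref{theorem main}.

\subsection{Comment on the Scheme}

The standard proof must show that a typical list, on its own, reproduces the distribution of the source. Here the source is never approximated. The input $x$ is held fixed throughout, and the geometric series (\ref{equation geometric}) is all that we need to know about a list.

Two refinements come with the construction. Hoeffding's inequality makes $p(\mathrm{bad})$ exponentially small, and the other two terms already are, so the error decays exponentially in the interior of $S$, as was shown in \cite{Cuff13}. Also, the thresholds belong to the codebook, so the encoder's only random choice is $\ell$. When $R_2>I(Y;U|X)+\delta$ we may take $L=1$, and the encoder is deterministic.

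\begin{thebibliography}{99}

\bibitem{Cuff08}
P.~Cuff, ``Communication requirements for generating correlated random variables,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, 2008.

\bibitem{Wyner}
A.~D. Wyner, ``The common information of two dependent random variables,'' {\em IEEE Trans. Inf. Theory}, vol.~21, 1975.

\bibitem{BSST}
C.~H. Bennett, P.~W. Shor, J.~A. Smolin, and A.~V. Thapliyal, ``Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem,'' {\em IEEE Trans. Inf. Theory}, vol.~48, 2002.

\bibitem{Cuff13}
P.~Cuff, ``Distributed channel synthesis,'' {\em IEEE Trans. Inf. Theory}, vol.~59, 2013. arXiv:1208.4415.

\bibitem{Han}
T.~S. Han and S.~Verd\'{u}, ``Approximation theory of output statistics,'' {\em IEEE Trans. Inf. Theory}, vol.~39, 1993.

\bibitem{Hamdi}
Y.~Hamdi and D.~G\"{u}nd\"{u}z, ``Lossy compression, realism, and coordination,'' arXiv:2608.12222, 2026.

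\bibitem{Winter}
A.~Winter, ``Compression of sources of probability distributions and density operators,'' arXiv:quant-ph/0208131, 2002.

\bibitem{BDHSW}
C.~H. Bennett, I.~Devetak, A.~W. Harrow, P.~W. Shor, and A.~Winter, ``The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels,'' {\em IEEE Trans. Inf. Theory}, vol.~60, 2014. arXiv:0912.5537.

\bibitem{OSRB}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' {\em IEEE Trans. Inf. Theory}, vol.~60, 2014. arXiv:1203.0730.

\bibitem{Yassaee}
M.~H. Yassaee, ``One-shot achievability via fidelity,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{Steiner}
M.~Steiner, ``Towards quantifying non-local information transfer: finite-bit non-locality,'' {\em Phys. Lett. A}, vol.~270, 2000.

\bibitem{Harsha}
P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan, ``The communication complexity of correlation,'' {\em IEEE Trans. Inf. Theory}, vol.~56, 2010.

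\bibitem{Cao}
M.~X. Cao, N.~Ramakrishnan, M.~Berta, and M.~Tomamichel, ``Channel simulation: Finite blocklengths and broadcast channels,'' {\em IEEE Trans. Inf. Theory}, vol.~70, 2024.

\bibitem{Ahlswede}
R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' {\em Z. Wahrsch. Verw. Gebiete}, vol.~44, 1978.

\bibitem{Newman}
I.~Newman, ``Private vs.\ common random bits in communication complexity,'' {\em Inf. Process. Lett.}, vol.~39, 1991.

\bibitem{Hayashi}
M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' {\em IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{Zhang}
Z.~Zhang, ``Estimating mutual information via Kolmogorov distance,'' {\em IEEE Trans. Inf. Theory}, vol.~53, 2007.

\end{thebibliography}

\end{document}
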